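\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\hP}{\widehat P}
\newcommand{\hr}{\widehat\rho}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Convergence to minimisers with a Dirac mass\\ for fast diffusion with non-local attraction}
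\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\nabla W*\rho)$ in $\Rd$, with $0<m<1$, $W=|x|^\lambda/\lambda$ and no confinement. The minimisers of its free energy, which are the optimisers of the reverse Hardy--Littlewood--Sobolev inequality, may have the form $\alpha\delta_0+\hr\,dx$ with $\alpha>0$. We prove that smooth solutions converge to these minimisers. For $m<\frac{d-4}{d-2}$, each of them attracts an open set of data, with no symmetry assumption, at an algebraic rate whose exponent we identify. For $m>\frac{d-4}{d-2}$ and $\lambda\ge3$, each of them is reached exponentially fast by some smooth solution, and from an open set of data if $\lambda\le4$. Convergence for all data is false.
\end{abstract}

\section{Introduction}

The aggregation--diffusion equation
\begin{equation}\label{eq:main}
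\frac{\partial\rho}{\partial t}=\Delta\rho^m+\nabla\cdot(\rho\nabla W*\rho),\qquad W(x)=\frac{|x|^\lambda}{\lambda},\qquad 0<m<1,\quad\lambda>0,
\end{equation}
describes a probability density $\rho_t$ on $\Rd$ that spreads by fast diffusion and is held together by its own attraction. It belongs to the Keller--Segel family, for which we refer to \cite{CCY19}. Formally, it is the Wasserstein gradient flow of
\[
\cF[\mu]=-\frac1{1-m}\int\mu_{\rm ac}^m\,dx+\frac12\iint W(x-z)\,d\mu(x)\,d\mu(z).
\]

Carrillo, Delgadino, Dolbeault, Frank and Hoffmann \cite{CDDFH19} proved that $\cF$ is bounded below on probability measures exactly when $m>\frac d{d+\lambda}$. Minimisers then exist, they optimise a reverse Hardy--Littlewood--Sobolev inequality, and after a translation they read
\[
\hmu=\alpha\delta_0+\hr\,dx,\qquad 0\le\alpha<1 .
\]
Carrillo, Delgadino, Frank and Lewin \cite{CDFL22} showed that the atom can be present. For $\lambda=4$ one has $\alpha>0$ if and only if
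\begin{equation}\label{eq:quartic}
d\ge6\quad\text{and}\quad \frac d{d+4}<m<\frac{d-2}{d+2}\Big(1+\frac4{3d}\Big),
\end{equation}
and their computations indicate that atoms occur in every dimension $d\ge3$ when $\lambda$ is large.

Does the evolution ever reach such a minimiser? This question is left open in \cite{CGV22,CDFL22,CFG23}. Carrillo, G\'omez-Castro and V\'azquez \cite{CGV22} obtain concentration in infinite time when the interaction is replaced by a given potential, so that a comparison principle is available. Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro \cite{CFG23}, whose paper is our starting point, add an interaction of at most quadratic growth and describe subsequential limits of radial solutions. In their examples it is the confining potential that forces the atom, and their growth condition excludes every kernel $|x|^\lambda$ for which $\alpha>0$. For \eqref{eq:main} with $\lambda>2$, Cao and Li \cite{CL20} study $m$ close to $1$, where $\alpha=0$.

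We answer the question affirmatively. The outcome depends on the position of $m$ relative to $m_*=\frac{d-4}{d-2}$, an exponent known from the asymptotics of the fast diffusion equation \cite{BBDGV09}.
\begin{itemize}
\item If $m<m_*$, every minimiser with an atom attracts an open set of smooth data, at an algebraic rate.
\item If $m>m_*$ and $\lambda\ge3$, every such minimiser is the limit of a smooth solution, at an exponential rate. For $\lambda\le4$ this holds for an open set of data.
\end{itemize}

The difficulty is that concentration is irreversible. For $m<\frac{d-2}d$ diffusion does not spread a Dirac mass \cite{BF83}. A solution that pushes too much mass into its core cannot recover it, and the decay of $\cF$ does not prevent this (Proposition~\ref{prop:excess}). We must therefore show that the core collects exactly the mass $\alpha$, and we must do so without a comparison principle for \eqref{eq:main}.

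\section{Main results}

\subsection{The setting}
We assume throughout that
\begin{equation}\label{H}\tag{H}
\tfrac d{d+\lambda}<m<1,\quad\text{and}\quad\hmu=\alpha\delta_0+\hr\,dx\ \text{ is a minimiser of $\cF$ with }\alpha>0 .
\end{equation}
The \emph{pressure} of a density $\rho$ is $P=\frac m{1-m}\rho^{m-1}$. We use the following facts from \cite{CDDFH19}, also recalled in \cite{CDFL22}. Under \eqref{H} one has $d\ge3$ and $m<\frac{d-2}d$. The density $\hr$ is radial and positive, $\int(\hr^m+|x|^\lambda\hr)<\infty$, and its pressure is
\[
\hP=W*\hmu-(W*\hmu)(0).
\]
Set
\[
\beta=\frac1{1-m},\qquad\sigma=d-2\beta,\qquad j=\min\{1,\lambda-2\}.
\]
Then $\sigma>0$, $\lambda(\beta-1)>d$ and $\lambda>\frac{2d}{d-2}$. The condition $m<m_*$ means $\sigma>2$. The function $\hP$ is smooth outside the origin. Writing $r$ for the distance to the origin, we have, for some $B>0$,
\begin{equation}\label{eq:hP}
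\nabla^2\hP=B\,\mathrm{Id}+O(r^j)\quad(r\to0),\qquad\nabla^2\hP=\nabla^2W+o(r^{\lambda-2})\quad(r\to\infty).
\end{equation}
In particular $\hr\asymp r^{-2\beta}$ near $0$. We put
\[
D=\frac B{2\beta},\qquad\Lambda=D\Big(1-\frac\sigma2\Big)^2 .
\]

Let $\cX$ be the set of smooth probability densities whose pressure satisfies
\begin{equation}\label{eq:class}
c_1\langle x\rangle^\lambda\le P\le C+c_2|x|^\lambda\qquad\text{for some }c_1>0,\ c_2<\beta/d,\ C>0,
\end{equation}
and $|\nabla^iP|\le C\langle x\rangle^{\lambda-i}$ for $i=1,2$. These densities are bounded and decay like $\hr$; note that $1/\lambda<\beta/d$. We give $\cX$ the relative error metric $\sup|\log(\rho/\tilde\rho)|$. By a \emph{solution} we mean a continuous family of probability densities that solves \eqref{eq:main} classically for $t>0$ and satisfies \eqref{eq:class} locally uniformly in time.

\begin{proposition}\label{prop:wp}
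Each $\rho_0\in\cX$ has a unique maximal solution. It extends beyond any finite time up to which \eqref{eq:class} holds uniformly. Its centre of mass $\bar x$ is constant, and for $t_1<t_2$
\begin{equation}\label{eq:diss}
\cF[\rho_{t_2}]+\int_{t_1}^{t_2}\!\!\int\rho\,|\nabla(P-W*\rho)|^2\le\cF[\rho_{t_1}].
\end{equation}
\end{proposition}

\subsection{Convergence to the minimiser}

\begin{definition}
A global solution \emph{converges to $\hmu$ at rate $A(t)$} if $\rho_t(\bar x+\cdot)\rightharpoonup\hmu$ as $t\to\infty$ and, for every $r>0$,
\[
\sup_{|x|\ge r}\Big|\frac{\rho_t(\bar x+x)}{\hr(x)}-1\Big|+\big(\cF[\rho_t]-\cF[\hmu]\big)^{1/2}=O(A(t)).
\]
\end{definition}

\begin{theorem}\label{th:A}
Assume \eqref{H} and $m<m_*$. For every $\delta>0$ there is a non-empty open subset of $\cX$ whose solutions are global and converge to $\hmu$ at rate $t^{-\frac2{\sigma-2}+\delta}$. They also satisfy
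\[
\big(\cF[\rho_t]-\cF[\hmu]\big)^{1/2}\ge c\,t^{-\frac2{\sigma-2}-\delta}\qquad\text{for }t\ge1 .
\]
\end{theorem}

\begin{theorem}\label{th:B}
Assume \eqref{H}, $m>m_*$ and $\lambda\ge3$. For every $\delta>0$ there is $\rho_0\in\cX$ whose solution is global and converges to $\hmu$ at rate $e^{-(\Lambda-\delta)t}$. If $\lambda\le4$, this holds for all $\rho_0$ in a non-empty open subset of $\cX$.
\end{theorem}

The exponent $m_*$ lies in the range \eqref{eq:quartic} only for $d=9$ and $d=10$. We thus obtain an unconditional statement.

\begin{corollary}
Let $W=|x|^4/4$, assume \eqref{eq:quartic}, and let $(d,m)\ne(9,\frac57),(10,\frac34)$. Then an open set of smooth bounded data produces global solutions that converge to the minimiser of $\cF$ and build up exactly its Dirac mass.
\end{corollary}

One cannot replace the open set by all of $\cX$.

\begin{proposition}\label{prop:excess}
Assume \eqref{H} and let $\alpha'<1$. There are $c>0$ and a non-empty open subset of $\cX$ whose solutions keep a mass at least $\alpha'$ in a ball of radius $e^{-ct}$, for as long as they exist.
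\end{proposition}

\begin{remark}
In dimensions $3$ and $4$, the first part of Theorem~\ref{th:B} covers every minimiser with an atom. We do not treat $m=m_*$, nor $m>m_*$ with $\lambda<3$, which requires $d\ge7$. For $m>m_*$ and $\lambda>4$ our proof gives an open set whenever the linearised operator has no eigenvalue in $(-\Lambda,0)$. We have not verified this condition in that range.
\end{remark}

\subsection{Strategy}
We follow a characteristic (Section~\ref{sec:wp}) and linearise the equation around $\hmu$ in a weighted $L^2$ space (Section~\ref{sec:lin}). The linearisation fails near the origin, where a bounded solution is never close to $\hr$. In Section~\ref{sec:bar} we regard the potential as given and use barriers to confine this failure to a small ball. Barriers near Barenblatt profiles have been used for the local equation, for instance in \cite{FVWY12}. For $m>m_*$ we need a sign-changing barrier made from the heat kernel in the variable $\log r$. It keeps a layer with $\rho>\hr$ around the core, and this prevents the core from overfilling. Section~\ref{sec:long} closes the estimates on the potential. Proposition~\ref{prop:excess} is proved in Section~\ref{sec:excess}.

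We fix a smooth, radial, non-increasing cut-off $\theta$, equal to $1$ on $B_1$ and to $0$ outside $B_2$. We use the same letter for its even profile on $\mathbb R$.

\section{Well-posedness}\label{sec:wp}

With $\Phi=W*\rho$, equation \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:pressure}
\cR[P]:=\partial_tP-\tfrac1\beta P\,\Delta(P-\Phi)+\nabla P\cdot\nabla(P-\Phi)=0 .
\end{equation}
For a \emph{fixed} $\Phi$, subsolutions ($\cR\le0$) can be compared with supersolutions. On bounded regions we use strict barriers and a first contact point. On $\Rd$, or outside a ball, we integrate Kato's inequality for the difference of the densities against $\theta(x/R)$. The cut-off terms vanish as $R\to\infty$ when both pressures are at least $c|x|^\lambda$, because $\lambda(\beta-1)>d$.

\subsection{Proof of Proposition~\ref{prop:wp}}

\step{Step 1. Existence.} Let $\Phi=W*\rho$ for a curve of probability densities with $\int\langle x\rangle^\lambda\rho\le M$. Uniformly in this class,
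\[
\cR[c|x|^\lambda]=c\big[(\lambda c-1)\gamma_0+o(1)\big]|x|^{2\lambda-2}\quad\text{as }|x|\to\infty,\qquad\gamma_0=\lambda-\tfrac{d+\lambda-2}\beta>0 .
\]
We may assume $c_1<\frac1\lambda<c_2$ in \eqref{eq:class}. For a large $C$, depending on $M$, $c_1$ and $c_2$, the functions
\begin{equation}\label{eq:crude}
c_1e^{-Ct}\langle x\rangle^\lambda\qquad\text{and}\qquad h(t)+c_2|x|^\lambda,\quad h'=C(1+h^2),
\end{equation}
are then a subsolution and a supersolution. For large $R$ they also satisfy the corresponding inequalities for the no-flux condition $\partial_r(P-\Phi)=0$ on $\partial B_R$.

Between these barriers the no-flux problem in $B_R$, with datum $\rho_0/\int_{B_R}\rho_0$, is uniformly parabolic. It has a unique weak solution, which is H\"older continuous \cite{LSU68}. If $M$ is large and $T$ is small, the subsolution returns the moment bound $M$ on $[0,T]$. Schauder's fixed point theorem therefore solves the non-local problem in $B_R$, and testing with $\Phi-P$ gives the energy identity. As $R\to\infty$, interior estimates and \eqref{eq:crude} yield a solution that satisfies \eqref{eq:diss}. The time $T$ depends only on the constants in \eqref{eq:class}, which gives the continuation criterion. Testing with $x\,\theta(x/R)$ shows that $\bar x$ is constant.

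\step{Step 2. Uniqueness and continuous dependence.} The functions $R^{-\lambda}P(R^{2-\lambda}t,Rx)$ solve uniformly parabolic equations on a fixed annulus. Local gradient estimates \cite[Chapter V]{LSU68} thus give $|\nabla\rho|\le C\rho/\langle x\rangle$. Let $f=\rho-\tilde\rho$ be the difference of two solutions. Since $|\rho^m-\tilde\rho^m|\le\beta^{-1}\max\{P,\tilde P\}|f|$, Kato's inequality gives
\[
\frac d{dt}\int\langle x\rangle^2|f|\le\int\Big(\frac{2d}\beta\max\{P,\tilde P\}-2x\cdot\nabla\Phi\Big)|f|+\int\langle x\rangle^2\big|\nabla\cdot(\tilde\rho\,\nabla W*f)\big| .
\]
The bracket is at most $C-c\langle x\rangle^\lambda$, because $c_2<\beta/d$. The last term is at most $C\int\langle x\rangle^{\lambda-1}|f|$. Hence the right-hand side is at most $C\int|f|$. This proves uniqueness. It also shows that solutions with common bounds depend continuously on the datum, in $L^1$ and therefore locally uniformly. \qed

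\subsection{The moving frame}
Let $X'=-\nabla\Phi(t,X)$ with $X(0)=0$. From now on we write all functions in the variable $y=x-X(t)$, and $r=|y|$. Then \eqref{eq:pressure} holds with $\Phi$ replaced by
\[
\Psi(y)=\Phi(X+y)-\Phi(X)-y\cdot\nabla\Phi(X),
\]
and $\cR$ will denote this operator. Define
\[
G(y,z)=W(y-z)-W(y)-W(z),\qquad\Gamma(y,z)=G(y,z)+y\cdot\nabla W(z).
\]
Both kernels vanish at $z=0$. Since $\rho$ and $\hmu$ have mass one,
\[
\phi:=\Psi-\hP=\int\Gamma(\cdot,z)\,(\rho-\hr)(z)\,dz .
\]
Thus the mass at the origin does not enter $\phi$. Put $\omega(z)=|z|^j+|z|^{\lambda-1}$ and $[\phi]=\sup\langle y\rangle^{2-\lambda}|\nabla^2\phi|$. The functions $\phi$ and $\Gamma(\cdot,z)$ vanish at $0$ together with their gradients, and
\begin{equation}\label{eq:kernel}
[\Gamma(\cdot,z)]\le C\omega(z),\qquad|\Gamma(y,z)|\le C\hP(y)\,\omega(z),\qquad|G(y,z)|\le C\omega(y)\,\omega(z).
\end{equation}

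\section{The linearised equation}\label{sec:lin}

In Sections~\ref{sec:lin}--\ref{sec:long} we assume that either $\sigma>2$, or $\sigma<2$ and $j=1$. Let
\[
\nu=\beta\hr/\hP,\qquad\cH=L^2(\nu\,dy),
\]
with norm $\|\cdot\|$. Note that $\nu\nabla\hP=-\nabla\hr$. The functions $\hP$ and $\omega$ lie in $\cH$, and $1\in\cH$ exactly when $\sigma>2$. By \eqref{eq:kernel}, the operators
\[
Ku=\int\Gamma(\cdot,z)\,u\,\nu\,dz,\qquad K_0u=\int G(\cdot,z)\,u\,\nu\,dz
\]
are Hilbert--Schmidt on $\cH$. Let
\[
\cL u=\nu^{-1}\nabla\cdot(\hr\nabla u)=\tfrac1\beta\hP\Delta u-\nabla\hP\cdot\nabla u
\]
denote the Friedrichs extension from $C_c^\infty(\Rd\setminus\{0\})$. A variation $u$ of the pressure changes the density by $-u\nu$. The linearisation of \eqref{eq:pressure} is therefore
\begin{equation}\label{eq:lin}
\partial_tu=\mathcal Au:=\cL(u+Ku).
\end{equation}

\subsection{The semigroup}

\begin{lemma}\label{lem:semi}
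The operator $\mathcal A$ generates an analytic semigroup $S(t)$ on $\cH$. For each $\kappa<\Lambda$, its spectrum in $\{\operatorname{Re}\ge-\kappa\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. If $u\in C([0,T];\cH)$ solves \eqref{eq:lin} in distributions outside the origin, and $|u|\le C\hP$ for $r\ge1$, then $u(t)=S(t)u(0)$.
\end{lemma}

\begin{proof}
With $a=1-\sigma/2$ we compute
\begin{equation}\label{eq:hardy}
-\cL r^a=\Big(\frac{a^2\hP}{\beta r^2}+a\,\frac{r\hP'-2\hP}{r^2}\Big)r^a,\qquad-\cL\hP=\Big(\frac{\gamma_0}\lambda+o(1)\Big)r^{2\lambda-2}\quad(r\to\infty).
\end{equation}
The first bracket tends to $\Lambda$ as $r\to0$. These positive supersolutions, a partition of unity and Rellich's theorem show that the essential spectrum of $-\cL$ lies in $[\Lambda,\infty)$.

Regard $\cL$ as a self-adjoint operator on the dual space $\cH_-$ of its domain. Its domain there is $\cH$, and $\cL K:\cH\to\cH_-$ is compact. A relatively compact perturbation preserves the essential spectrum and the generation of an analytic semigroup \cite{EN00,Kato}. The restriction of the semigroup to the domain $\cH$ is similar to it. This proves the first two claims.

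For the last one, let $\psi=(1-\cL)^{-1}f$ with $f\in C_c^\infty(\Rd\setminus\{0\})$. Such functions form a core for $\cL$. They are bounded, by the Markov property, and interior estimates give $|\nabla\psi|\le C/r$ for large $r$. Test \eqref{eq:lin} with $\psi$ cut off at radii $\ell\to0$ and $R\to\infty$. The inner commutator is bounded by $C(|\psi|+r|\nabla\psi|)\mathbf 1_{\{\ell<r<2\ell\}}$, which tends to $0$ in $\cH$. The outer one contributes at most $CR^{\lambda-2}\int_{r>R}\hr\to0$. Hence $u'=\mathcal Au$ in $\cH_-$.
\end{proof}

\subsection{The second variation}
The second variation of $\cF$ at $\hmu$ is $q(u)=\langle u+K_0u,u\rangle$. Since $\alpha>0$, mass can be exchanged with the atom in both directions, and minimality gives $q\ge0$ on $\cH$.

For $\lambda\le4$ we use the convexity found by Lopes \cite{Lop19}, in the form
\begin{equation}\label{eq:lopes}
\Gamma(y,z)+z\cdot\nabla W(y)\quad\text{is a positive semidefinite kernel.}
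\end{equation}
Indeed, for $\lambda=4$ this kernel is $(y\cdot z)^2+\frac12|y|^2|z|^2$. For $2<\lambda<4$ we have $W(y)=c\int(\cos(y\cdot\xi)-1+\frac12(y\cdot\xi)^2)|\xi|^{-d-\lambda}d\xi$ with $c>0$, so the kernel equals
\[
c\int(e^{iy\cdot\xi}-1-iy\cdot\xi)\,\overline{(e^{iz\cdot\xi}-1-iz\cdot\xi)}\,|\xi|^{-d-\lambda}\,d\xi .
\]
For $\lambda>4$ we count sign changes, as in \cite{FL13}, using the classical method of compound kernels \cite{Kar68}.

\begin{lemma}\label{lem:nondeg}
We have $q(u)>0$ for every $u\in\cH\setminus\{0\}$.
\end{lemma}

\begin{proof}
Since $q\ge0$, it suffices to show that $\ker(1+K_0)=\{0\}$. This kernel is invariant under $O(d)$. Integration by parts and the homogeneity of $G$ give
\begin{gather}
(1+K_0)\,\partial_i\hP=\alpha\,\partial_iW,\label{eq:transl}\\
(1+K_0)\hP=(1+\beta)\hP-\beta W,\qquad(1+K_0)\big(r\hP'-\tfrac d\beta\hP\big)=\big(\lambda-\tfrac d\beta\big)\hP .\label{eq:scal}
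\end{gather}

\step{Step 1. The kernel contains only radial functions.} Otherwise it contains some $u\ne0$ that is odd under a reflection $z\mapsto z^*$, say in the first coordinate. On $\{y_1>0\}$ we then have $u=Ju$, where $J$ has the symmetric kernel $W(y-z^*)-W(y-z)\ge0$. Hence $|u|\le J|u|$. Pairing with $\partial_1\hP>0$ and using \eqref{eq:transl} gives $\alpha\int_{y_1>0}|u|\,\partial_1W\,\nu\le0$, which is absurd.

If $\lambda\le4$, then \eqref{eq:lopes} gives $q(u)\ge\|u\|^2$ for radial $u$, and we are done. Assume now $\gamma=\lambda-4>0$.

\step{Step 2. The radial kernel.} Let $M(r,t)$ and $\bar G(r,t)$ be the means of $|y-z|^\gamma$ and of $G$ over $|y|=r$, $|z|=t$. The function $M$ is $C^1$, and by subharmonicity both of its partial derivatives are positive. Put $\partial=r\partial_r$ and $v=\partial\log M(r,1)$, so that $0<v<\gamma$ by homogeneity. The identity $\Delta_yM=\Delta_zM$ reads
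\[
(1-r^2)\,\partial v=r^2(\gamma-v)(\gamma-v+d-2)-v(v+d-2),\qquad0<r<1 .
\]
Differentiating, we find $\partial^2v>0$ wherever $\partial v=0$. As $\partial v>0$ for small $r$, the function $v$ increases on $(0,1)$. Since $v(1/r)=\gamma-v(r)$, it increases on $(0,\infty)$. Thus $M(e^x,1)$ is log-convex in $x$.

Now $\Delta_y\Delta_zG=c|y-z|^\gamma$ with $c>0$, and $G$ vanishes if $y=0$ or $z=0$. Therefore
\[
\bar G(r,t)=c'r^2t^2\int_0^1\!\!\int_0^1(\xi_1-\xi_1^{d-1})(\xi_2-\xi_2^{d-1})\,M(\xi_1r,\xi_2t)\,d\xi_1\,d\xi_2 .
\]
So $\bar G$ is positive and strictly increasing in $t$, and $\bar G(e^x,1)$ is log-convex. By homogeneity,
\begin{equation}\label{eq:RR}
\bar G(r,t')\bar G(r',t)-\bar G(r,t)\bar G(r',t')\ge0\qquad\text{for }r<r',\ t<t' .
\end{equation}

\step{Step 3. Conclusion.} Suppose the kernel is non-trivial. On radial functions the lowest eigenvalue of $K_0$ is then $-1$. The highest is simple and has an eigenfunction $u_+>0$. On antisymmetric functions of $(r,r')$, the top eigenspace of $-K_0\otimes K_0$ is therefore $u_+\wedge\ker(1+K_0)$. On $\{r<r'\}$ this operator has the non-negative kernel \eqref{eq:RR}, so its top eigenspace contains a non-negative function. Hence there is $u\ne0$ in $\ker(1+K_0)$ such that $u/u_+$ is monotone.

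By \eqref{eq:scal}, $u$ is orthogonal to $\hP$ and to $W$. It therefore changes sign exactly once. The ratio $\hP/W=1+\lambda\int\bar G(1,|z|/r)\,\hr\,dz$ is strictly decreasing, so some combination $W-c\hP$ changes sign only at the same radius. It cannot be orthogonal to $u$, a contradiction.
\end{proof}

\subsection{Eigenvalues}

\begin{proposition}\label{prop:spec}
\begin{enumerate}
\item[(i)] If $\sigma>2$, there are $e\in\cH$ and a constant $h_0>0$ with $(1+K)e=-h_0$ and $\langle e,1\rangle=-1$. The projection $\Pi u=-\langle u,1\rangle e$ satisfies $S(t)\Pi=\Pi S(t)=\Pi$, and $\|S(t)(1-\Pi)\|\to0$ as $t\to\infty$.
\item[(ii)] If $\sigma<2$, all eigenvalues of $\mathcal A$ are real and negative. If also $\lambda\le4$, there is no spectrum in $\{\operatorname{Re}>-\Lambda\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal Au=-\mu u$ with $u\ne0$. Put $V=\int\nabla W\,u\,\nu$, $Y=\int y\,u\,\nu$ and
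\[
h=u+Ku=u+K_0u+y\cdot V .
\]
The functions $h$ and $y_i$ lie in the domain of $\cL$, and $\cL y_i=-\partial_i\hP$. Testing the equation with $y_i$ and using \eqref{eq:transl}, we get
\[
\mu Y=\int\hr\,\nabla h=\int h\,\nabla\hP\,\nu=\alpha V+(1-\alpha)V=V .
\]
In particular $|V|^2\le(1-\alpha)\int\hr|\nabla h|^2$. Testing with $h$ now gives
\[
\bar\mu\,q(u)=\int\hr|\nabla h|^2-|V|^2\ge\alpha\int\hr|\nabla h|^2 .
\]
By Lemma~\ref{lem:nondeg}, $\mu$ is real and non-negative. If $\mu=0$, then $V=0$ and $(1+K_0)u$ is a non-zero constant, which requires $\sigma>2$.

(i) The operator $1+K_0$ is invertible, and it agrees with $1+K$ on radial functions. Since $\sigma>2$, the constants lie in the domain of $\cL$. So $\ker\mathcal A$ is spanned by $(1+K_0)^{-1}1$, whose scalar product with $1$ is positive. The range of $\mathcal A$ is orthogonal to $1$, so the eigenvalue $0$ is algebraically simple and $\Pi$ is its spectral projection. Lemma~\ref{lem:semi} gives the decay on the complement.

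(ii) Here $\lambda\ge3$, so $\Delta\hP$ is radial and convex, hence non-decreasing. Thus $\hP/r^2$ is non-decreasing, and \eqref{eq:hardy} gives $-\cL\ge\Lambda$. On functions with zero spherical means, the angular derivatives alone give $-\cL\ge(d-1)D\ge2\Lambda$. For $\lambda\le4$, property \eqref{eq:lopes} gives $\langle h,u\rangle\ge\|u\|^2-\mu|Y|^2$, that is,
\[
\mu\|u\|^2\le\int\hr|\nabla h|^2+|V|^2 .
\]
We may assume that $u$ is radial or has zero spherical means. In the first case $V=0$ and $\int\hr|\nabla h|^2\le\mu^2\|u\|^2/\Lambda$. In the second, $|V|^2\le\int\hr|\nabla h|^2\le\mu^2\|u\|^2/(2\Lambda)$. Either way $\mu\ge\Lambda$.
\end{proof}

\section{Barriers}\label{sec:bar}

\subsection{Parameters and initial data}
Put $k_*=1+\sigma/2$. We choose an exponent $k$ and a \emph{gauge} $A(t)>0$, with $A(0)=\ee$ and $|A'|\le\kappa A$, as follows.

\emph{If $\sigma>2$}, take $\delta_0>0$ small and then $\kappa>0$ small. Set
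\[
p_*=\tfrac{2\beta}{d-2}\in(0,1),\qquad k=2+\delta_0(1-p_*),\qquad\vartheta=\delta_0/k .
\]
The gauge may be any continuous, piecewise $C^1$ function with the properties above.

\emph{If $\sigma<2$}, take $b>0$ small, in particular $b^4+16b<\Lambda/D$. Set
\[
k=k_*-\tfrac{b^3}6,\qquad\vartheta=0,\qquad\kappa_0=\Lambda-Db^4,\qquad\kappa=\Lambda-\tfrac12Db^4 .
\]
For a large $\tau_0\ge b^{-4}$ define
\[
\tau=\tau_0+Dt,\qquad A(t)=\ee\,(\tau_0/\tau)^{1/2}e^{-\kappa_0t}.
\]

In both cases
\begin{equation}\label{eq:par}
1<k<\min\{k_*,\sigma+j\},\qquad(\sigma+j)\kappa<\tfrac34jB,\qquad\kappa<D(2-k)(k-\sigma).
\end{equation}
For $\sigma<2$ we used $(\sigma+1)\Lambda\le D<B/2$. Since $k<k_*$, the weight
\[
w=\hP\,(1+r^{-k})
\]
belongs to $\cH$.

The proof below fixes a large $C_1$, a small radius $r_0$ and a large radius $R_0$. For $r\le r_0$ we use the variables
\[
s=\tfrac12\log\big(\hP(r_0)/\hP(r)\big)\ge0,\qquad\zeta=C_1A(t)e^{ks}.
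\]
Note that $e^s\asymp r_0/r$. Let $\varrho(t)=CA(t)^{1/k}$, with $C$ so large that $\zeta\le\frac12$ for $r\ge\varrho$.

Fix a finite-dimensional space $\mathcal G\subset C_c^\infty(\Rd\setminus\{0\})$. For $g\in\mathcal G$ with $|g|\le\hP/4$, and with $\ell=\ee^{d/j}$, put
\begin{equation}\label{eq:data}
\rho^{\ee,g}=\big(1-\theta(y/\ell)\big)\,\hr\,\big(1+\ee g/\hP-\psi\big)^{-\beta}+c_{\ee,g}\,\ell^{-d}\,\theta\big(y/(2\ell)\big).
\end{equation}
Here $\psi=0$ if $\sigma>2$ or $r\ge r_0$, and otherwise
\[
\psi=\Big(1-\theta\Big(\frac s{b\tau_0}\Big)\Big)\frac{\ee e^{ks}}{1+2\ee e^{ks}} .
\]
The constant $c_{\ee,g}$ makes the mass equal to one. It has a positive limit as $\ee\to0$, because $\alpha>0$. Thus $\rho^{\ee,g}\in\cX$. We call $\rho_0\in\cX$ \emph{admissible} if its distance to $\rho^{\ee,g}$ is less than $\ee^2$.

The parameter $\tau_0$ is taken large after $\mathcal G$ has been fixed, and $\bar A=\sup A$ is taken small last. Constants $c,C$ do not depend on $\tau_0$, on the gauge, on the admissible datum or on time.

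\subsection{Control of the singular region}
We measure the deviation from $\hmu$ by
\[
\cN(t)=[\phi(t)]+\sup_{r_0\le r\le R_0}|P/\hP-1| .
\]

\begin{proposition}\label{prop:bar}
Let $\rho_0$ be admissible and assume that $\cN\le A$ on $[0,T]$. Then, on $[0,T]$,
\begin{gather}
|P-\hP|\le CAw\quad\text{and}\quad\tfrac12\hP\le P\le C\hP\qquad\text{for }r\ge\varrho,\label{eq:outer}\\
\int_{r<2\varrho}r^j\rho\le C\varrho^{\sigma+j}.\label{eq:core}
\end{gather}
If $\sigma>2$, then $P\le\hP+CAw$ for all $r>0$.
\end{proposition}

\begin{proof}
We record what \eqref{eq:data} says about the initial pressure $P_0$:
\begin{equation}\label{eq:P0}
\frac{P_0}{\hP}\ge1-\frac\ee3-\psi\ \ (r\ge4\ell),\qquad\frac{P_0}{\hP}\le1+\frac\ee3-\psi\ \ (r\ge2\ell),\qquad P_0\le C\ell^{d/\beta}=o(\ell^2)\ \ (r\le2\ell).
\end{equation}

\step{Step 1. The region $r\ge R_0$.} We have
\[
\cR[(1\pm C_1A)\hP]=\pm C_1A'\hP-(1\pm C_1A)\,\cL(\pm C_1A\hP-\phi),
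\]
and $|\cL\phi|\le CAr^{2\lambda-2}$ for $r\ge1$. By \eqref{eq:hardy}, this expression has the sign $\pm$ for $r\ge R_0$, if $C_1$ and $R_0$ are large. Hence $|P/\hP-1|\le C_1A$ there.

\step{Step 2. The operator near the origin.} Let $p=p(t,s)>0$, and let primes denote $\partial_s$. Then
\[
\nabla(\hP p)=\big(p-\tfrac{p'}2\big)\nabla\hP,\qquad\Delta(\hP p)=\big(p-\tfrac{p'}2\big)\Delta\hP+\big(\tfrac{p''}2-p'\big)\frac{|\nabla\hP|^2}{2\hP}.
\]
By \eqref{eq:hP}, $\Delta\hP=dB+O(r^j)$ and $|\nabla\hP|^2/\hP=2B+O(r^j)$. Therefore
\[
\cR[\hP p]/\hP=\partial_tp-D\,Q[p]+\mathrm{Err},
\]
where
\begin{align}
Q[p]&=pp''-\beta p'^2-\big[(\sigma+2)p+2\beta(1-p)\big]p'+2\sigma p(p-1),\notag\\
|\mathrm{Err}|&\le Cr^j\big(p|p''|+p'^2+(1+p)|p'|+p|p-1|\big)+CA\,(p+|p'|).\label{eq:err}
\end{align}
The constant in \eqref{eq:err} is independent of $C_1$ and of $r_0\le1$. For $p=1\pm\zeta$ we find
\begin{equation}\label{eq:Qexp}
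Q[p]=(1-p)\big[(2-k)(k-\sigma)\,p+\beta k(2-k)(1-p)\big].
\end{equation}

\step{Step 3. Lower bound for the pressure.} Let $p=1-\zeta/(1+\vartheta\zeta)$, on the region where this is positive. There $1-p\ge\zeta/2$. We claim that
\begin{equation}\label{eq:sub}
\partial_tp-DQ[p]\le-c\,(1-p).
\end{equation}
For $\sigma<2$ this follows from \eqref{eq:Qexp} and \eqref{eq:par}, since $\beta k>k-\sigma$. For $\sigma>2$ put $\iota=\delta_0(p-p_*)$. Then $-p'=(1-p)(2+\iota)$, and
\begin{align*}
\frac{Q[p]}{-p'}&=\delta_0\,p(1-p)+\iota\Big(p\,\frac{\sigma-2-\iota}{2+\iota}-\beta(1-p)\Big)\\
&=\delta_0\Big(p(1-p)+\frac{d-2}2(p-p_*)^2\Big)+O(\delta_0^2).
\end{align*}
This is at least $c\delta_0$ for $p\in[0,1]$. As $|\partial_tp|\le\kappa|p'|$, we obtain \eqref{eq:sub} for small $\kappa$.

By \eqref{eq:err}, $|\mathrm{Err}|\le C(r_0^j+C_1^{-1})(1-p)$, so $\hP p$ is a strict subsolution. It lies below $P$ on $r=r_0$, because $\cN\le A$, and at $t=0$, by \eqref{eq:P0}. No contact can occur where $p=0$. Hence $P\ge\hP(1-\zeta)$ for $r\le r_0$.

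\step{Step 4. Upper bound for $\sigma>2$.} Take $p=1+\zeta$. By \eqref{eq:Qexp} and \eqref{eq:par}, $\partial_tp-DQ[p]\ge c\,\zeta p$, while $|\mathrm{Err}|\le C(r_0^j+C_1^{-1})\zeta p$. Since $k>2$, we have $\hP\zeta\ge cA$, and $\hP\zeta\to\infty$ at the origin. With \eqref{eq:P0} we conclude that $P\le\hP(1+\zeta)$ for $0<r\le r_0$.

\step{Step 5. Upper bound for $\sigma<2$.} Here $1+\zeta$ is no longer a supersolution, and we combine two other barriers.

\step{Step 5a. A dense shell carried by the drift.} Let $p=\delta_1\cosh(nx)$ with $x=s-s_1-Bt$. Then $\partial_tp=-2\beta Dp'$ cancels the term $-2\beta p'$ in $Q$. If $r_0$ and $\bar A$ are small in terms of $n$, we get
\[
\cR[\hP p]/\hP\ge Dp\Big(\sigma+p\big[n^2(\beta\tanh^2(nx)-1)-Cn\big]\Big),
\]
with $C$ independent of $n$. Fix $n>2$ with $n(\beta-1)>C$. The square bracket is then positive outside a bounded interval of $x$. Taking $\delta_1\le\frac12$ small, we obtain a strict supersolution.

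Choose $s_1>s(2\ell)$ such that $p=2$ at $t=0$, $r=2\ell$. Then $p\ge2$ for $r\ge2\ell$ at all times. Since $n>2$, $\hP p$ tends to infinity at the origin, and $\hP p\ge c\ell^2$ at $t=0$. By \eqref{eq:P0} and comparison,
\begin{equation}\label{eq:wall}
P\le\tfrac12\hP\qquad\text{on the sphere }s=s_1+Bt .
\end{equation}
This sphere lies inside $\{r<\varrho\}$, because $\ell\ll\varrho(0)$ and $\kappa/k<B$.

\step{Step 5b. A barrier built from the heat kernel.} Write $|v|_2=|v|+|v'|+|v''|$. For $p=1+v$,
\[
\partial_\tau p-Q[p]=\mathcal Mv+O(|v|_2^2),\qquad\mathcal M=\partial_\tau-\partial_s^2+(\sigma+2)\partial_s-2\sigma .
\]
Put $\xi=s/(2\tau)$ and
\[
E=A\exp\big(k_*s-\tau\xi^2-\tau b^4\big).
\]
This is a constant multiple of $e^{k_*s-\Lambda\tau/D}\,\tau^{-1/2}e^{-s^2/(4\tau)}$. Hence, for any $F=F(\tau,\xi)$,
\begin{equation}\label{eq:appell}
\mathcal M(EF)=E\Big(\partial_\tau F-\frac1{4\tau^2}\partial_\xi^2F\Big).
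\end{equation}
Let $x=(b-\xi)_+$ and $f=\big((\xi-b)(4b-\xi)\big)_+^3$. For a large $N$, depending only on $b$, and for $\tau_0\ge N$, define
\[
F=\theta(\xi/b-1)\,e^{\tau x^4-N/\tau}-e^{N/\tau}f,\qquad v=3(C_1+2)\,EF-C_1A .
\]
The cut-off equals $1$ for $\xi\le2b$ and $0$ for $\xi\ge3b$. Since $f\ge c$ on $[2b,3b]$, we have $|EF|_2\le CZ$, where
\[
Z=E\big(\mathbf 1_{\{\xi\le2b\}}e^{\tau x^4}+f+|f_\xi|+|f_{\xi\xi}|\big).
\]

Apply the operator on the right of \eqref{eq:appell} to $F$. For $\xi\le2b$, the first term of $F$ is multiplied by
\[
\frac N{\tau^2}+x^4-4x^6-\frac{3x^2}\tau\ge\frac{x^4}2+\frac{N-9}{\tau^2}.
\]
On $[2b,3b]$ it contributes at least $-C\tau^{-2}$, with $C$ independent of $N$. The second term contributes $e^{N/\tau}\tau^{-2}(Nf+f_{\xi\xi}/4)$. Near the ends of $[b,4b]$ the function $f_{\xi\xi}$ is positive and dominates $f+|f_\xi|$. Elsewhere in that interval $Nf$ dominates. Thus $\mathcal M(EF)\ge c(\tau^{-2}+x^4)Z$ for large $N$. As $A$ decreases, also $\mathcal M(-A)\ge2\sigma A$. Altogether,
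\begin{equation}\label{eq:slack}
\mathcal Mv\ge cC_1\big[(\tau^{-2}+x^4)Z+A\big],\qquad|v|_2\le CC_1(Z+A).
\end{equation}

The remaining terms of $\cR[\hP(1+v)]/\hP$ are bounded by $C(r+|v|_2)|v|_2+CA$. We control them with two estimates. First,
\[
r\le Cr_0e^{-2\tau\xi}\le Cr_0(\tau^{-2}+x^4).
\]
Second, $Z$ vanishes for $s\ge8b\tau$, so $Z\le CAe^{16b\tau}$. Since $b^4+16b<\Lambda/D$, it follows that $\sup\tau^2|v|_2\to0$ as $\ee\to0$. By \eqref{eq:slack}, $\hP(1+v)$ is a strict supersolution when $C_1$ is large and $r_0$ and $\ee$ are small.

\step{Step 5c. Comparison on $0\le s\le s_1+Bt$.} For $\xi\le b$ we have
\[
EF\ge A\exp\big(\tau\xi(2k_*-\xi-4b^3)-1\big)\ge A/3,
\]
so $v\ge2A$. This gives $P<\hP(1+v)$ on $s=0$, and at $t=0$ for $\xi\le b$. On $s=s_1+Bt$ the same inequality follows from \eqref{eq:wall}.

It remains to consider $t=0$ and $\xi\ge b$. There $E\le\ee e^{ks}e^{-b^2\tau_0/2}$ and $\ee\le\ee e^{ks}e^{-2b\tau_0}$. For $\tau_0$ large and $\ee$ small we deduce
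\[
\tfrac\ee3-v\le\tfrac14\min\{\ee e^{ks},1\}<\psi .
\]
By \eqref{eq:P0}, $P_0<\hP(1+v)$ for $r\ge2\ell$. Between $r=2\ell$ and $s=s_1$ we have $P_0=o(\hP)$. Hence $P\le\hP(1+v)$ in the whole region.

Finally, $b^4-x^4\ge b^3\xi/3$ for $\xi\le3b$. Thus $EF\le Ae^{ks}$, and $P\le\hP(1+C\zeta)$ for $\varrho\le r\le r_0$. This completes the proof of \eqref{eq:outer}.

\step{Step 6. The core.} Let $I(t)=\int r^j\theta(y/\varrho)\rho$. By \eqref{eq:outer}, the terms of $I'$ in which the cut-off is differentiated are $O(\varrho^{\sigma+j})$. In $\{r<2\varrho\}$ we have $y\cdot\nabla\Psi\ge\frac9{10}Br^2$, and Young's inequality gives
\[
\rho^m\Delta r^j\le\tfrac1{10}jB\,r^j\rho+Cr^{j-2\beta}.
\]
Therefore $I'\le-\frac34jB\,I+C\varrho^{\sigma+j}$. Moreover $I(0)\le C\varrho(0)^{\sigma+j}+C\ell^j\le C\varrho(0)^{\sigma+j}$. By \eqref{eq:par}, $\varrho^{\sigma+j}$ decays at a rate smaller than $\frac34jB$, so $I\le C\varrho^{\sigma+j}$. Together with \eqref{eq:outer} this gives \eqref{eq:core}.
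\end{proof}

\section{Long time behaviour}\label{sec:long}

\subsection{Approximation by the linear flow}
Put
\[
u(t)=\big(1-\theta(y/\varrho)\big)(P-\hP).
\]
Below, $o(\cdot)$ refers to $\bar A\to0$ with the other parameters fixed. It is uniform in time, in the gauge and in the admissible datum.

\begin{lemma}\label{lem:approx}
Fix $L>0$. Under the hypotheses of Proposition~\ref{prop:bar}, the following hold on $[0,T]$:
\begin{gather}
\int\omega\,|\rho-\hr+u\nu|+[\phi+Ku]=o(A),\label{eq:a}\\
\cF[\rho_t]-\cF[\hmu]=\tfrac12q(u)+o(A^2),\label{eq:b}\\
\|u(t)-S(t-t')u(t')\|=o(A(t))\qquad\text{for }0\le t-t'\le L.\label{eq:c}
\end{gather}
Moreover, there is $\eta>0$, independent of $\tau_0$, such that $\|u(t)\|\le\eta A(t)$ implies $\cN(t)\le A(t)/2$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The expansions.} By \eqref{eq:core}, the region $r<2\varrho$ contributes $O(\varrho^{\sigma+j})=o(A)$ to the integral in \eqref{eq:a}. Outside it, \eqref{eq:outer} gives
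\[
|\rho-\hr+u\nu|\le CAw\nu\,\min\{1,A(1+r^{-k})\}.
\]
Since $\omega,w\in\cH$, dominated convergence and \eqref{eq:kernel} prove \eqref{eq:a}. Next,
\[
\cF[\rho]-\cF[\hmu]=\int\big[\hP(\rho-\hr)-\beta(\rho^m-\hr^m)\big]+\frac12\iint G(y,z)\,(\rho-\hr)(y)\,(\rho-\hr)(z).
\]
The last term is $\frac12\langle K_0u,u\rangle+o(A^2)$ by \eqref{eq:a}. The first integrand lies between $0$ and $\hP\rho+\beta\hr^m$. Its integral over $r<2\varrho$ is therefore $O(\varrho^{\sigma+2})$, which is $o(A^2)$ since $k<k_*$. Elsewhere it equals $\frac12u^2\nu\,(1+O(|u|/\hP))$. This proves \eqref{eq:b}.

\step{Step 2. Compactness.} The difference $f=\rho-\hr$ solves
\begin{equation}\label{eq:f}
\partial_tf=\nabla\cdot\Big(\tfrac1\beta P\nabla f+\tfrac1\beta(P-\hP)\nabla\hr+f\nabla\hP+\rho\nabla\phi\Big).
\end{equation}
On compact subsets of $\Rd\setminus\{0\}$ we view this as a linear, uniformly parabolic equation in which the last three terms form a source of size $O(A)$. There $f(0)/\ee$ is bounded in $C^1$, up to a remainder of size $O(\ee)$, and the maximum principle controls the effect of that remainder for $t\le1$. By the De Giorgi--Nash estimates \cite[Chapter III]{LSU68}, $f/A$ and $u/A$ are bounded in a space-time H\"older norm on such sets, up to an error $O(\ee)$. The bound does not depend on $\tau_0$.

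Interpolating this bound with the $L^2$ norm, and using $[\phi]\le C\|u\|+o(A)$, we obtain the number $\eta$.

Suppose that \eqref{eq:c} fails along a sequence with $\bar A\to0$. A subsequence of the functions $u(t'+\cdot)/A(t')$ converges locally uniformly outside the origin. They are dominated by $Cw$, so they converge in $\cH$, uniformly in time. By \eqref{eq:a} and \eqref{eq:f}, the limit solves \eqref{eq:lin} in distributions outside the origin. By Lemma~\ref{lem:semi} it is an orbit of $S$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:boot}
Let $\rho_0$ be admissible, with $\|u(0)\|\le\eta\ee$. For as long as $\|u\|\le\eta A$, the solution can be continued and satisfies $\cN\le A$. If this holds for all times and $A\to0$, then the solution converges to $\hmu$ at rate $A$.
\end{corollary}

\begin{proof}
At $t=0$ the bounds \eqref{eq:outer} and \eqref{eq:core}, and hence \eqref{eq:a}, follow directly from \eqref{eq:data}. With \eqref{eq:P0} this gives $\cN(0)<\ee$. By Lemma~\ref{lem:approx}, the continuous function $\cN/A$ cannot reach $1$.

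While $\cN\le A$, we have $|\bar x-X|=|\int y\rho\,|\le CA$ by \eqref{eq:a}, and the $\lambda$-th moment is bounded by \eqref{eq:outer}. The subsolution in \eqref{eq:crude} then gives the lower bound in \eqref{eq:class} on finite time intervals. The upper bound follows from \eqref{eq:outer} for $r\ge r_0$. For $r\le r_0$ it holds because positive constants are supersolutions. So the solution can be continued. The last claim follows from \eqref{eq:outer}, \eqref{eq:b}, the bound on $|\bar x-X|$ and conservation of mass.
\end{proof}

\subsection{The algebraic range. Proof of Theorem~\ref{th:A}}

\step{Step 1. An invariant cone.} Let $e$ and $\Pi$ be as in Proposition~\ref{prop:spec}(i), and set $a(t)=-\langle u(t),1\rangle$. To first order, $a$ is the mass that has yet to enter the core. Fix $L\ge\kappa^{-1}\log2$ with $\|S(L)(1-\Pi)\|\le\frac12$, and write $t_n=nL$ and $a_n=a(t_n)$.

Fix a small $\eta_1>0$, depending only on the linear problem. Choose $g_1\in C_c^\infty(\Rd\setminus\{0\})$ with $\langle g_1,1\rangle=-1$ and $\|g_1-e\|\le\eta_1/2$. Take $\mathcal G=\mathbb Rg_1$ and $g=c_0g_1$, with $c_0>0$ small. Let $\rho_0$ be any admissible datum. These data form an open set, and $u(0)=\ee g+o(\ee)$.

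We construct the gauge inductively, so that $\cN\le A$ on $[0,t_n]$ and
\begin{equation}\label{eq:cone}
\tfrac12\le\frac{a_n}{c_0A(t_n)}\le2,\qquad\|u(t_n)-a_ne\|\le\eta_1a_n .
\end{equation}
This holds for $n=0$. Given it for $n$, extend $A$ exponentially to $[t_n,t_{n+1}]$ with $A(t_{n+1})=a_n/c_0$. Then $|A'|\le\kappa A$. On this interval, while $\cN\le A$, estimate \eqref{eq:c} gives
\begin{equation}\label{eq:near}
\|u(t)-a_ne\|\le\Big(1+\sup_{t'\ge0}\|S(t')\|\Big)\eta_1a_n .
\end{equation}
For small $c_0$ this implies $\|u\|\le\eta A/2$, so Corollary~\ref{cor:boot} carries us to $t_{n+1}$. By \eqref{eq:c} again,
\[
a_{n+1}=a_n+o(a_n),\qquad\|(1-\Pi)u(t_{n+1})\|\le\tfrac12\eta_1a_n+o(a_n),
\]
which gives \eqref{eq:cone} for $n+1$.

The induction requires $\bar A$ to stay small. Since $q(e)>0$ and $\eta_1$ is small, \eqref{eq:b} and \eqref{eq:near} show that
\begin{equation}\label{eq:EA}
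\mathcal E(t):=\cF[\rho_t]-\cF[\hmu]\asymp A(t)^2 .
\end{equation}
As $\mathcal E$ is non-increasing, $A\le C\ee$ on $[0,t_n]$, and the next extension at most doubles $A$. For small $\ee$ the induction therefore continues for all $n$.

\step{Step 2. The upper bound.} Let $h=P-\Psi$, and let $\bar h(r)$ be its spherical mean. On $\{1<r<2\}$ we have $h=(1+K)u+o(A)$. Since $(1+K)e=-h_0$, estimate \eqref{eq:near} provides $c_3>0$ and, at each time, $r_2\in[1,2]$ with $\bar h(r_2)\le-c_3A$. At $r_1=(c_3A/(2B))^{1/2}$, positivity of the pressure gives
\[
h>-\Psi\ge-Br_1^2=-c_3A/2 .
\]
By the last assertion of Proposition~\ref{prop:bar}, $\rho\ge cA^{\beta(k-2)/2}r^{-2\beta}$ for $r_1\le r\le2$. The function $P-W*\rho$ differs from $h$ by an affine function, whose spherical means are constant. The Cauchy--Schwarz inequality thus gives
\[
cA^2\le\Big(\int_{r_1}^2|\bar h'|\,dr\Big)^2\le CA^{-\beta(k-2)/2}\,r_1^{2-\sigma}\int\rho\,|\nabla(P-W*\rho)|^2 .
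\]
So the dissipation is at least $cA^{2+\gamma_1}$, with $\gamma_1=\frac12\big(\sigma-2+\beta(k-2)\big)$. By \eqref{eq:diss} and \eqref{eq:EA}, $\mathcal E'\le-c\,\mathcal E^{1+\gamma_1/2}$ in distributions. Hence $A(t)\le Ct^{-1/\gamma_1}$, and Corollary~\ref{cor:boot} gives the convergence.

\step{Step 3. The lower bound.} Let $a^*(t)=\int(1-\theta(y/\varrho))(\rho-\hr)$. Since $1\in\cH$, the dominated convergence argument for \eqref{eq:a} gives $a^*=a+o(A)\asymp A$. By conservation of mass, only the annulus $\varrho<r<2\varrho$ contributes to the derivative of $a^*$. Thus
\[
|(a^*)'|\le C\varrho^\sigma\le C(a^*)^{\sigma/k},
\]
and $A(t)\ge c_\ee\,t^{-k/(\sigma-k)}$ for $t\ge1$. Both exponents $1/\gamma_1$ and $k/(\sigma-k)$ tend to $2/(\sigma-2)$ as $\delta_0\to0$. \qed

\subsection{The exponential range. Proof of Theorem~\ref{th:B}}

If there are slowly decaying modes, we remove them by adjusting finitely many parameters in the datum. This device is familiar from blow-up constructions such as \cite{MZ97}.

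\step{Step 1. A discrete system.} By Lemma~\ref{lem:semi} we can choose $b$ so that $\kappa_0>\Lambda-\delta$ and no eigenvalue has real part $-\kappa_0$. Let $\Pi$ be the spectral projection for $\{\operatorname{Re}>-\kappa_0\}$. Its range $\cH_1$ has finite dimension. Fix $L$ so large that $M=e^{\kappa_0L}S(L)$ satisfies
\[
\|M|_{\ker\Pi}\|\le\tfrac12,\qquad\|(M|_{\cH_1})^{-1}\|\le\tfrac12 .
\]
By density there is a linear map $z\mapsto g_z$ from $\cH_1$ to $C_c^\infty(\Rd\setminus\{0\})$ with $\Pi g_z=z$. Let $\mathcal G$ be its range.

Put $U_n=u(nL)/A(nL)$. By \eqref{eq:c} and Corollary~\ref{cor:boot}, there is $\eta_1\in(0,\eta/3)$, independent of $\tau_0$, with the following property. If $\cN\le A$ on $[0,nL]$ and $\|U_n\|\le3\eta_1$, then $\cN\le A$ on $[0,(n+1)L]$. Choose $\eta_2\le\eta_1/2$ so that $\|z\|\le\eta_2$ implies $|g_z|\le\hP/4$ and $\|(1-\Pi)g_z\|\le\eta_1/2$.

For the datum $\rho^{\ee,g_z}$ define $e_n$ by
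\[
U_0=g_z+e_{-1},\qquad U_{n+1}=MU_n+e_n ,
\]
the latter whenever $\cN\le A$ on $[0,(n+1)L]$. We have
\[
\|e_{-1}\|\le\|\hP e^{ks}\mathbf 1_{\{s\ge b\tau_0\}}\|+o(1),\qquad\|e_n\|\le C/\tau_0+o(1).
\]
The second bound uses \eqref{eq:c} and $A(nL)/A((n+1)L)=e^{\kappa_0L}(1+O(1/\tau_0))$. We take $\tau_0$ large and then $\ee$ small, so that all $\Pi e_n$ and $(1-\Pi)e_n$ have norm at most $\eta_2/2$.

\step{Step 2. Choice of the parameter.} Define
\[
\chi_n(z)=\prod_{i=0}^n\theta\big(\|\Pi U_i\|/\eta_1\big),
\]
with $\chi_n=0$ as soon as one factor vanishes. If $\chi_n(z)>0$, induction gives $\|\Pi U_i\|\le2\eta_1$ and $\|(1-\Pi)U_i\|\le\eta_1$ for $i\le n$. Then $\cN\le A$ on $[0,(n+1)L]$, so $U_{n+1}$ and $e_n$ are defined. On the set $\{\chi_n>0\}$ the solutions obey common bounds, so $U_{n+1}$ and $e_n$ are continuous there. Inductively, $\chi_n$ and $\chi_ne_n$ are continuous on the ball $\|z\|\le\eta_2$. The map
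\[
z\longmapsto-\Pi e_{-1}-\sum_{i\ge0}M^{-i-1}\chi_i\,\Pi e_i
\]
is thus continuous and sends this ball into itself. Let $z$ be a fixed point, given by Brouwer's theorem. If $\chi_i=1$ for all $i<n$, then
\[
\Pi U_n=-\sum_{i\ge n}M^{n-i-1}\chi_i\,\Pi e_i
\]
has norm at most $\eta_2/2$, and so $\chi_n=1$. Hence $\chi_n=1$ for all $n$. The solution is global, and by Corollary~\ref{cor:boot} it converges at rate $A(t)\le\ee e^{-\kappa_0t}$.

\step{Step 3. The case $\lambda\le4$.} By Proposition~\ref{prop:spec}(ii), $\Pi=0$. The estimates of Step 1 hold for every admissible datum with $g=0$, and they give $\|U_n\|\le\eta_1$ for all $n$. These data form an open set. \qed

\section{An example of excess concentration}\label{sec:excess}

We use a local mass estimate of Herrero--Pierre type \cite{HP85}.

\begin{proof}[Proof of Proposition~\ref{prop:excess}]
Fix $\alpha''\in(\alpha',1)$. Since $d/\beta<\lambda$, a sufficiently contracted smooth bump $\rho_1$ of mass $1-\alpha''$ satisfies $\cF[\alpha''\delta_0+\rho_1]<0$. Replace the atom by a smooth bump in $B_\ell$, add the density whose pressure is $h+\langle x\rangle^\lambda/\lambda$ with $h$ large, and normalise. For each small $\ell$ this gives an open set of data in $\cX$ with
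\[
\cF[\rho_0]<-c_0,\qquad\int_{B_\ell}\rho_0>\tfrac12(\alpha'+\alpha''),
\]
where $c_0>0$ does not depend on $\ell$.

Let $M_\lambda=\int|x-\bar x|^\lambda\rho_t$. By Jensen's inequality the interaction energy is at least $M_\lambda/(2\lambda)$. The Carlson--Levin inequality \cite[Lemma 5]{CDDFH19} gives $\int\rho_t^m\le CM_\lambda^{d/(\lambda\beta)}$. Hence \eqref{eq:diss} yields $M_\lambda\le C$ and $\int\rho_t^m\ge c_0/\beta$. By H\"older's inequality, $\int\rho^m$ tends to $0$ along any sequence with bounded $\lambda$-th moments that converges to a Dirac mass. The centred densities $\rho_t$ therefore lie in a weakly compact set that contains no Dirac mass. It follows that
\[
\nabla^2W*\rho_t(x)\ge\int|x-z|^{\lambda-2}\rho_t(z)\,dz\ge c,
\]
with $c>0$ independent of $x$, $t$ and $\ell$.

Let $R=\ell e^{-ct}$. In the moving frame $\partial_r\Psi\ge cr$, so the transport terms have a favourable sign, and
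\[
\frac d{dt}\int\theta(y/R)\,\rho\ge\int\rho^m\Delta\big[\theta(y/R)\big]\ge-CR^{d/\beta-2}=-CR^{\sigma/\beta}.
\]
The total loss is $O(\ell^{\sigma/\beta})$. For small $\ell$, the ball of radius $2R$ about $X(t)$ therefore always contains a mass at least $\alpha'$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BBDGV09} A. Blanchet, M. Bonforte, J. Dolbeault, G. Grillo and J. L. V\'azquez. Asymptotics of the fast diffusion equation via entropy estimates. \emph{Arch. Ration. Mech. Anal.} 191 (2009).
\bibitem{BF83} H. Brezis and A. Friedman. Nonlinear parabolic equations involving measures as initial conditions. \emph{J. Math. Pures Appl.} 62 (1983).
\bibitem{CL20} C. Cao and X. Li. Large time asymptotic behaviors of two types of fast diffusion equations. arXiv:2011.02343.
\bibitem{CCY19} J. A. Carrillo, K. Craig and Y. Yao. Aggregation-diffusion equations: dynamics, asymptotics, and singular limits. In \emph{Active Particles, Vol. 2}, Birkh\"auser, 2019.
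\bibitem{CDDFH19} J. A. Carrillo, M. G. Delgadino, J. Dolbeault, R. L. Frank and F. Hoffmann. Reverse Hardy--Littlewood--Sobolev inequalities. \emph{J. Math. Pures Appl.} 132 (2019).
\bibitem{CDFL22} J. A. Carrillo, M. G. Delgadino, R. L. Frank and M. Lewin. Fast diffusion leads to partial mass concentration in Keller--Segel type stationary solutions. \emph{Math. Models Methods Appl. Sci.} 32 (2022).
\bibitem{CFG23} J. A. Carrillo, A. Fern\'andez-Jim\'enez and D. G\'omez-Castro. Partial mass concentration for fast-diffusions with non-local aggregation terms. arXiv:2304.04582.
\bibitem{CGV22} J. A. Carrillo, D. G\'omez-Castro and J. L. V\'azquez. Infinite-time concentration in aggregation--diffusion equations with a given potential. \emph{J. Math. Pures Appl.} 157 (2022).
\bibitem{EN00} K.-J. Engel and R. Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.
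\bibitem{FVWY12} M. Fila, J. L. V\'azquez, M. Winkler and E. Yanagida. Rate of convergence to Barenblatt profiles for the fast diffusion equation. \emph{Arch. Ration. Mech. Anal.} 204 (2012).
\bibitem{FL13} R. L. Frank and E. Lenzmann. Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$. \emph{Acta Math.} 210 (2013).
\bibitem{HP85} M. A. Herrero and M. Pierre. The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$. \emph{Trans. Amer. Math. Soc.} 291 (1985).
\bibitem{Kar68} S. Karlin. \emph{Total Positivity}. Stanford University Press, 1968.
\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1966.
\bibitem{LSU68} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.
\bibitem{Lop19} O. Lopes. Uniqueness and radial symmetry of minimizers for a nonlocal variational problem. \emph{Commun. Pure Appl. Anal.} 18 (2019).
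\bibitem{MZ97} F. Merle and H. Zaag. Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$. \emph{Duke Math. J.} 86 (1997).
\end{thebibliography}

\end{document}
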